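\documentclass[11pt,reqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sn}{\mathsf n}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\parity}{par}

\title{Lieb--Robinson bounds and their finite-time blow-up\\ under a spectral condition}
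\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how soon a perturbation can spread through $N$ qubits whose two-body coupling matrix has spectral norm at most one, the normalization of mean-field spin glasses. In this class the usual Lieb--Robinson bounds become trivial at time $N^{-1/2}\log N$. We prove that a bound independent of $N$ holds up to a constant time, and that it blows up at a later constant time. The commutator of two normalized linear observables has operator norm at most $8$ until time $1/204$, and can have norm $N^{1-o(1)}$ at time $105$. The logarithmic lower bound on the scrambling time, which holds in this class at infinite temperature, therefore fails in worst-case states. It fails for product states too, from which an $N$-qubit GHZ state can be prepared exactly in time $O(\log\log\log N)$. Blow-up also occurs for time-independent Hamiltonians, and for couplings as weak as those of a Gaussian spin glass. The proofs use a hierarchy of nested commutators and a recursive parity gate whose steps have summable durations.
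\end{abstract}

\section{Introduction}

Consider $N$ qubits with Pauli matrices $(\sigma_k^1,\sigma_k^2,\sigma_k^3)=(X_k,Y_k,Z_k)$, evolving under
\begin{equation}\label{eq:model}
H(t):=\frac12\sum_{k\ne l}\sum_{b,d=1}^3 J_{kb,ld}(t)\,\sigma_k^b\sigma_l^d+\sum_{k=1}^N\sum_{b=1}^3h_{kb}(t)\,\sigma_k^b .
\end{equation}
The coupling matrix $J(t)$ is a real symmetric $3N\times3N$ matrix whose diagonal $3\times3$ blocks vanish. The fields $h(t)$ are real and may be arbitrarily large. Both are piecewise continuous in $t$. We write $U(t,s)$ for the propagator and $W(t):=U(t,0)^*WU(t,0)$.

We are interested in the linear observables
\[
S_v:=\sum_{k,a}v_{ka}\sigma_k^a,\qquad v\in\R^{3N},
\]
and in the operator norm of $[S_u,S_v(t)]$ for unit vectors $u,v$. This norm is the largest response, over all initial states, of one observable to a kick generated by the other. It never exceeds $2N$. The Lieb--Robinson method \cite{LR,HK,CLY} bounds it by $C\exp(Ct\sup_s\|J(s)\|_\infty)$, where $\|J\|_\infty$ is the largest absolute row sum. When the row sums are bounded, a perturbation thus needs time of order $\log N$ to reach the whole system. This is the basic rigorous form \cite{Lashkari,BGL,Guo} of the fast scrambling conjecture of Sekino and Susskind \cite{SS}. However, the standard spin models of scrambling do not have bounded row sums.

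\begin{ex}[Mean-field quantum spin glass]\label{ex:SY}
Let $J_{kb,ld}=\delta_{bd}\,g_{kl}/(3\sqrt N)$, where $(g_{kl})_{k<l}$ are independent standard Gaussians. This is the spin-$\frac12$ Sachdev--Ye model \cite{SY}. The spectral norm $\|J\|$ tends to $2/3$, while $\|J\|_\infty$ has order $\sqrt N$. The bound above then grows with $N$ as soon as $t\gg N^{-1/2}$.

For couplings of this size, logarithmic scrambling bounds are known at infinite temperature \cite{LucasSYK} and in a fixed state independent of the disorder \cite{Chen}. Yin and Lucas \cite{YL} single out dense matrices of bounded spectral norm as the all-to-all couplings for which fast scrambling is compatible with an extensive energy. They also suggest that worst-case and typical propagation may differ in all-to-all systems, as they do for power-law interactions \cite{Hierarchy}. When only the entries of $J$ are constrained, the worst case has been settled \cite{Yin,Shou}. The protocols of those papers, divided by $N$ to bound $\|J\|$, take time at least of order $\log N$, as does a tree of CNOT gates.
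\end{ex}

These works leave the following question open. \emph{Does a Lieb--Robinson bound, in operator norm and uniform in $N$, hold when only the spectral norm of $J$ is bounded?} The corresponding replacement of row sums by the spectral norm is possible in classical equilibrium statistical mechanics \cite{BB,EKZ}. For quantum dynamics we show that the answer is yes for short times and no for long times.

\subsection{Main Contributions}

\begin{itemize}
\item[(a)] Theorem \ref{thm:short} is a Lieb--Robinson bound for every Hamiltonian \eqref{eq:model} with $\|J\|\le1$. It is uniform in $N$, in the fields and in the state, and it holds up to an absolute constant time. For Example \ref{ex:SY} this extends the range of uniform control from order $N^{-1/2}$ to order $1$.

\item[(b)] Theorem \ref{thm:blow} shows that no such bound holds for all times, whatever its growth in $t$. At another absolute constant time the commutator reaches $N^{1-o(1)}$, and flipping one qubit can flip $N^{1-o(1)}$ others with certainty. By (a), the order of this time is optimal. Theorem \ref{thm:ghz} removes the need for initial entanglement, at the price of time $O(\log\log\log N)$. Section \ref{sec:restricted} extends the blow-up to time-independent Hamiltonians and to weak dense couplings.
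\end{itemize}

\subsection{Notation}

We write $\|\cdot\|$ for Euclidean norms and for the corresponding operator norms. For an operator $W$ on $\mathcal H:=(\mathbb C^2)^{\otimes N}$, set $\|W\|_F^2:=2^{-N}\operatorname{tr}W^*W$. The symbol $\epsilon_{abc}$ is totally antisymmetric, with $\epsilon_{123}=1$. The letter $C$ and the notation $O(\cdot)$ refer to absolute constants. The \emph{local fields} and the \emph{derivatives} of $W$ are
\[
m_k^b:=\sum_{l,d}J_{kb,ld}\,\sigma_l^d,\qquad \partial_k^aW:=[\sigma_k^a,W].
\]
The sum modulo two of a bit string $y$ is $\parity(y)$.

\begin{defi}[Parity gates and cat products]
Put $z_k:=(1-Z_k)/2$ and $x_l:=(1-X_l)/2$. For disjoint sets of qubits $A$ and $B$, let
\[
\sP(A,B):=\exp\Big(\ii\pi\sum_{k\in A}\sum_{l\in B}z_kx_l\Big).
\]
This gate adds the parity of the bits in $A$ to every bit in $B$. It is a \emph{fan-out} if $|A|=1$, and a CNOT if $|A|=|B|=1$.

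A \emph{cat product} is a tensor product of states, each obtained by single-qubit gates from a GHZ state $(\ket{0^s}+\ket{1^s})/\sqrt2$ of some size $s\ge1$. A unitary $U$ \emph{implements a gate $G$ with catalyst $\omega$} if $U(\psi\otimes\omega)=(G\psi)\otimes\omega$ for all $\psi$.
\end{defi}

\section{Propagation under a spectral condition}

\subsection{Assumption and the infinite-temperature bound}

\begin{assume}[Spectral condition]\label{assn}
The coupling matrix satisfies $\|J(t)\|\le1$ for all $t$.
\end{assume}

We call such Hamiltonians, and their propagators, \emph{admissible}. Admissible evolutions can be concatenated. They can also be run in parallel on disjoint sets of qubits, inverted, or conjugated by single-qubit gates, at no cost in time. Single-qubit gates take arbitrarily little time. Define
\[
\cA_N(t):=\sup\big\{\|[S_u,S_v(t)]\|:\ H\text{ admissible on }N\text{ qubits},\ \|u\|=\|v\|=1\big\}.
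\]
This is nondecreasing in $t$, since $H$ can be switched off.

Assumption \ref{assn} excludes hubs such as the star graph, which is known to scramble in constant time \cite{Star}. In fact it forces a logarithmic scrambling time on average over states. The next bound is in the spirit of \cite{LucasSYK,YL}, and we include it for comparison.

\begin{prop}\label{prop:frob}
If $H$ is admissible, then $\sum_{k,a}\|\partial_k^aS_v(t)\|_F^2\le8e^{8t}\|v\|^2$ for all $t\ge0$.
\end{prop}

\subsection{A Lieb--Robinson bound for short times}

Our first theorem replaces the average over states by an arbitrary state.

\begin{thm}\label{thm:short}
Let $H$ be admissible and $0\le t\le t_0:=1/204$. The following hold for every $v\in\R^{3N}$ and every unit vector $\psi\in\mathcal H$.
\begin{enumerate}[(a)]
\item We have $\sum_{k,a}\|[\sigma_k^a,S_v(t)]\psi\|^2\le60\|v\|^2$. In particular $\cA_N(t)\le8$.
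\item If $S_v$ is supported on a set $A$, then $\sum_{k\notin A}\sum_a\|[\sigma_k^a,S_v(t)]\psi\|^2\le Ct^2\|v\|^2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:var}
Let $H$ be admissible and let the initial state be a pure product state. Then $S_v$ has variance at most $15\|v\|^2$ at every time $t\le t_0$. In particular, preparing a GHZ state on $N\ge16$ qubits takes time greater than $t_0$.
\end{cor}

\subsection{Blow-up in finite time}

In view of Proposition \ref{prop:frob}, one might expect Theorem \ref{thm:short} to extend to all times with a factor $e^{Ct}$. This is false.

\begin{thm}\label{thm:blow}
For all large $N$ there are disjoint sets of qubits $A,B$ with
\[
|A|=|B|\ge N\exp\big(-C(\log N)^{2/3}\big),
\]
and an admissible evolution of duration $105$ that implements $\sP(A,B)$ with a cat product as catalyst. Consequently
\[
N^{1-o(1)}\le\cA_N(t)\le2N\qquad\text{for all }t\ge105 .
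\]
\end{thm}

\begin{remark}[Critical time]
Let $t_*$ be the supremum of the times $t$ for which $\sup_N\cA_N(t)<\infty$. Theorem \ref{thm:short} and Remark \ref{rem:signal} below give $1/204\le t_*\le7.6$. We have not tried to optimize either constant.
\end{remark}

The catalyst in Theorem \ref{thm:blow} is entangled. The next result starts from a product state and uses no auxiliary qubits.

\begin{thm}\label{thm:ghz}
For all large $N$ there is an admissible evolution on $N$ qubits, of duration $O(\log\log\log N)$, that maps
\[
(\alpha\ket0+\beta\ket1)\otimes\ket{0^{N-1}}\longmapsto\alpha\ket{0^N}+\beta\ket{1^N}\qquad\text{for all }\alpha,\beta\in\mathbb C.
\]
\end{thm}

\begin{remark}[Scrambling bounds]
In Theorem \ref{thm:ghz} the first qubit signals perfectly to every other qubit. Logarithmic lower bounds on the signalling time, as in \cite{Lashkari,Guo}, therefore do not extend from bounded row sums to bounded spectral norm, even for product states. This is consistent with Proposition \ref{prop:frob}, because our protocols work on a subspace of very small relative dimension. We make no claim about scrambling in thermal states.
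\end{remark}

\subsection{Proof overview and main challenges}

Differentiating the Heisenberg equation $\dot W=\ii[H,W]$ gives
\begin{equation}\label{eq:first}
\partial_k^a\dot W=\ii[H,\partial_k^aW]-2\sum_{b,c}\epsilon_{abc}\Big((h_{kb}+m_k^b)\,\partial_k^cW+[m_k^b,W]\,\sigma_k^c\Big).
\end{equation}
The field $m_k^b$ can have norm of order $\sqrt N$, but in the middle term it only generates a rotation. The vector $([m_k^b,W])_{k,b}$ equals $J$ applied to the vector of derivatives of $W$. We therefore bound all local fields at once through an operator norm of $J$, as Lee, Deb and Mukherjee do for classical Ising measures \cite[Lemma 3.2]{LDM}.

The obstacle is the factor $\sigma_k^c$ on the right in \eqref{eq:first}. It is harmless in the Frobenius norm. In a given state, however, it changes the input vector in a way that depends on $k$. Moving it to the left produces second derivatives, whose equation involves third derivatives, and so on. We collect all derivatives at distinct sites in a single vector. The generator of this hierarchy is a Hermitian operator plus a remainder that is at most linear in the number of derivatives. A shrinking exponential weight absorbs the remainder, as in the Cauchy--Kovalevskaya method \cite{Nirenberg}. The weight is used up at time $t_0$.

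The blow-up rests on two ways of making a parity gate fast. First, $e^{\ii\pi z_kx_l}=e^{-\ii\pi z_kx_l}$, so the signs of the couplings are free. Taking them from a Hadamard matrix lowers the spectral norm of a $g\times g$ gate from order $g$ to order $\sqrt g$. Second, encoding controls or targets in repetition codes speeds the gate up further. This is the mechanism behind the power-law protocols of Tran et al.\ \cite{Tran}.

We combine the two in a recursion that nearly squares the width of a gate at each level. Each level calls the previous one in just one parallel round, and it never uncomputes. The two extra steps at level $\nu$ last $O(2^{-\nu})$, so the total time stays bounded. The garbage is erased once, at the end. A tree of parity gates then makes the number of auxiliary qubits almost linear. Since the resulting gate is much wider than the GHZ states in its catalyst, it can also be used to prepare the next catalyst. This gives Theorem \ref{thm:ghz}.

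\subsection{Restricted classes of Hamiltonians}\label{sec:restricted}

The protocols above switch couplings on and off, and some of those couplings have order one. Neither feature is needed for blow-up.

\begin{cor}[Time-independent Hamiltonians]\label{cor:static}
The norm $\|[S_u,S_v(23)]\|$ is unbounded as $H$ ranges over time-independent admissible Hamiltonians on finitely many qubits and $u,v$ range over unit vectors.
\end{cor}

The largest coupling in Example \ref{ex:SY} has order $\sqrt{\log N/N}$. We can impose this constraint as well.

\begin{cor}[Weak dense couplings]\label{cor:dense}
There is an absolute constant $T$ such that, for all large $N$, some admissible Hamiltonian and some unit vectors $u,v$ satisfy
\[
\sup_t\max_{k,b,l,d}|J_{kb,ld}(t)|\le C\sqrt{\frac{\log N}{N}},\qquad \|[S_u,S_v(T)]\|\ge N^{1/160}.
\]
\end{cor}

\subsection{Discussion}

Under the spectral condition, worst-case propagation across the system takes constant time, while typical propagation takes at least logarithmic time. Accelerating signals were known for bosons, where the local interactions are unbounded \cite{EG}. Here the sites are qubits, and the interaction energy of every subsystem is at most a constant times its size.

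Three questions remain. For product states our bounds leave a gap between a constant and $\log\log\log N$. Our examples use designed couplings, so we do not know whether blow-up occurs for a typical Gaussian matrix. Finally, it would be useful to extend Theorem \ref{thm:short} to interactions among more than two qubits.

\medskip
\noindent\textbf{Organization of proofs.} Section \ref{sec:main} derives the main results from three lemmas. Section \ref{sec:cor} treats the corollaries of Section \ref{sec:restricted}. The lemmas are proved in Section \ref{sec:lemmas}.

\section{Proof of main results}\label{sec:main}

Fix $t$ and put $W_s:=U(t,t-s)^*S_vU(t,t-s)$ for $0\le s\le t$. Then
\begin{equation}\label{eq:back}
W_0=S_v,\qquad W_t=S_v(t),\qquad \frac{d}{ds}W_s=\ii[H(t-s),W_s].
\end{equation}
Since $\partial_k^aS_v=2\ii\sum_{b,c}\epsilon_{abc}v_{kb}\sigma_k^c$, we also have
\begin{equation}\label{eq:init}
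\sum_{k,a}(\partial_k^aS_v)^*(\partial_k^aS_v)=8\|v\|^2 I.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:frob}]
We have $\partial_k^aH=2\ii\sum_{b,c}\epsilon_{abc}(h_{kb}+m_k^b)\sigma_k^c$, so $W_s$ satisfies \eqref{eq:first}. Let $F(s):=\sum_{k,a}\|\partial_k^aW_s\|_F^2$. The first two terms of \eqref{eq:first} act skew-adjointly on the family $(\partial_k^aW_s)_{k,a}$, and so they do not contribute to $F'$. The last term has total squared Frobenius norm at most
\[
16\sum_{k,b}\|[m_k^b,W_s]\|_F^2\le16\|J\|^2F(s).
\]
Hence $F'\le8F$, and \eqref{eq:init} completes the proof.
\end{proof}

Let $\mathcal F:=(\mathbb C^4)^{\otimes N}$, with basis $\ket0,\dots,\ket3$ at each site. Put
\[
\sn_k:=I-\ket0\bra0_k,\qquad \sn:=\sum_k\sn_k,
\]
and let $\Pi$ be the projection onto $\{\sn\ge1\}$. With $\partial_k^0W:=W$ and $\partial^\alpha:=\prod_k\partial_k^{\alpha_k}$, define the linear map
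\[
\Psi(W):=\sum_{\alpha\in\{0,1,2,3\}^N}(\partial^\alpha W)\otimes\ket\alpha\ :\ \mathcal H\to\mathcal H\otimes\mathcal F .
\]
Derivatives at different sites commute, so $\partial^\alpha$ is well defined.

\begin{lemma}\label{lem:hier}
Let $H$ have the form \eqref{eq:model} with $\|J\|\le1$. There are operators $\sK,\sR$ on $\mathcal H\otimes\mathcal F$, depending linearly on $H$, such that
\[
\Psi([H,W])=(\sK+\sR)\Psi(W)-\Psi(W)H\qquad\text{for all }W.
\]
They have the following properties.
\begin{enumerate}[(a)]
\item $\sK$ is Hermitian and commutes with every $\sn_k$.
\item $\sR=\Pi\sR\Pi$, and $\sR$ changes the value of $\sn$ by at most one.
\item For all $\theta\in[0,1]$ and all vectors $\phi,\phi'$,
\[
|\langle\phi,e^{\theta\sn}\sR e^{-\theta\sn}\phi'\rangle|\le204\,\|\sn^{1/2}\phi\|\,\|\sn^{1/2}\phi'\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:short}]
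Let $\eta(s)$ solve $\eta'=\ii H(t-s)\eta$ with $\eta(t)=\psi$. It is a unit vector for all $s$. Set $\xi(s):=\Pi\Psi(W_s)\eta(s)$. By \eqref{eq:back} and Lemma \ref{lem:hier}(a),(b),
\[
\xi'=\ii(\sK+\sR)\xi,
\]
where $\sK$ and $\sR$ correspond to $H(t-s)$.

(a) Let $\theta(s):=1-204s$, which lies in $[0,1]$, and let $\zeta:=e^{\theta\sn}\xi$. The operator $\sK$ is Hermitian and commutes with $\sn$. Lemma \ref{lem:hier}(c) therefore gives
\[
\frac12\frac{d}{ds}\|\zeta\|^2=-204\,\|\sn^{1/2}\zeta\|^2+\operatorname{Re}\langle\zeta,\ii\, e^{\theta\sn}\sR e^{-\theta\sn}\zeta\rangle\le0 .
\]
Derivatives of $S_v$ at two distinct sites vanish, so $\xi(0)$ lies in $\{\sn=1\}$. By \eqref{eq:init},
\begin{equation}\label{eq:xi}
\|\xi(s)\|^2\le\|\zeta(s)\|^2\le\|\zeta(0)\|^2=8e^2\|v\|^2\le60\|v\|^2 .
\end{equation}
The components of $\xi(t)$ in $\{\sn=1\}$ are the vectors $[\sigma_k^a,S_v(t)]\psi$. This proves the first claim. The Cauchy--Schwarz inequality then gives $\cA_N(t)\le\sqrt{60}<8$.

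(b) Let $Q$ project onto the states with $\sn=1$ and $\sn_k=0$ for all $k\in A$. Then $Q\xi(0)=0$ and $Q$ commutes with $\sK$, so
\[
\|Q\xi(t)\|\le\int_0^t\|Q\sR\xi(s)\|\,ds.
\]
By Lemma \ref{lem:hier}(b), only the part of $\xi$ in $\{\sn\le2\}$ contributes to $Q\sR\xi$. Part (c) of that lemma, with $\theta=0$, yields $\|Q\sR\xi\|\le204\sqrt2\,\|\xi\|$. Now apply \eqref{eq:xi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:var}]
Write $\ket\psi\bra\psi=\prod_kP_k$, where $P_k=(1+e_k\cdot\sigma_k)/2$ and $e_k\in\R^3$ is a unit vector. Let $W=S_v(t)$. We have
\[
1-\prod_kP_k\le\sum_k(1-P_k),\qquad (1-P_k)W\psi=-\tfrac12[e_k\cdot\sigma_k,W]\psi .
\]
The variance $\|(1-\ket\psi\bra\psi)W\psi\|^2$ is therefore at most $\frac14\sum_{k,a}\|(\partial_k^aW)\psi\|^2\le15\|v\|^2$. In a GHZ state, $N^{-1/2}\sum_kZ_k$ has variance $N$.
\end{proof}

We turn to the protocols. For $\nu\ge0$ put
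\[
g_\nu:=2^{2^\nu+4\nu+4},\qquad\text{so that}\qquad g_0=32,\quad g_{\nu+1}=g_\nu^2/16^\nu .
\]
The next lemma is the source of the blow-up.

\begin{lemma}\label{lem:broadcast}
For every $\nu\ge0$ there is an admissible evolution $V_\nu$ of duration less than $7.6$ on $M_\nu\le g_\nu^5$ qubits. These include $g_\nu$ input qubits and $g_\nu$ further output qubits, and the following hold.
\begin{enumerate}[(a)]
\item There is a cat product $\chi_\nu$ on the non-input qubits such that, for every input string $y$, each output qubit has the definite value $\parity(y)$ in the state $V_\nu(\ket y\otimes\chi_\nu)$.
\item The qubits split into registers $R_0,\dots,R_{2\nu+1}$, and $V_\nu$ consists of steps $j=0,\dots,2\nu$. Up to single-qubit gates before and after it, step $j$ equals $e^{-\ii\tau_jH_j}$, where
\[
H_j=\sum_{k\in R_j}\sum_{l\in R_{j+1}}K^{(j)}_{kl}Z_kZ_l,\qquad\|K^{(j)}\|\le1 .
\]
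The durations satisfy $\sum_j\tau_j<7.6$ and $\sum_j\sqrt{\tau_j}\le C$.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:signal}
Let qubit $1$ be an input and put $\phi:=\ket{0^{g_\nu}}\otimes\chi_\nu$. Let $S_v$ be the sum of $Z$ over the outputs, divided by $\sqrt{g_\nu}$. After $V_\nu$, its expectation is $\sqrt{g_\nu}$ for the initial state $\phi$, and $-\sqrt{g_\nu}$ for the initial state $X_1\phi$.

Suppose an evolution of duration $T$, possibly with extra qubits in a fixed initial state, reproduces both final states within $1/4$ in norm. The two expectations then differ by at least $\sqrt{g_\nu}$, and hence
\begin{equation}\label{eq:signal}
\|[X_1,S_v(T)]\|=\|S_v(T)-X_1S_v(T)X_1\|\ge\sqrt{g_\nu}.
\end{equation}
\end{remark}

The last lemma removes the garbage left by $V_\nu$ and reduces the number of auxiliary qubits. For an integer $L$, write $L':=\lceil L^{2/3}\rceil$.

\begin{lemma}\label{lem:cat}
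There is an integer $L_*$ such that the following holds for all $L\ge L_*$. There is a cat product $\omega_L$ on at most $2^{L+L'}$ qubits, each of whose factors has size at most $2^{L'}$. Whenever $|A|\le2^L$ and $l\notin A$, each of the gates $\sP(A,\{l\})$ and $\sP(\{l\},A)$ is implemented with catalyst $\omega_L$ by an admissible evolution of duration $35$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Let $L$ be the largest integer with $2^{L+L'+2}\le N$. Then $2^L\ge N\exp(-C(\log N)^{2/3})$. Choose $A$ and $B$ of size $2^L$, and one further qubit $l$ in the state $\ket0$. There is room for $\omega_L$ on the remaining qubits, and any unused qubits stay in $\ket0$.

Using Lemma \ref{lem:cat}, apply $\sP(A,\{l\})$, then $\sP(\{l\},B)$, then $\sP(A,\{l\})$ again. This takes time $105$. It adds the parity of $A$ to every bit of $B$, and it restores both $l$ and $\omega_L$.

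Now take $S_u=2^{-L/2}\sum_{k\in A}X_k$ and $S_v=2^{-L/2}\sum_{k\in B}Z_k$. The subspace on which the catalyst is in its prescribed state is invariant under $S_u$, under $S_v$ and under the evolution. On this subspace $S_v(105)=Z_AS_v$, where $Z_A:=\prod_{k\in A}Z_k$. Since $Z_A$ anticommutes with $S_u$, the commutator restricts to $2S_uZ_AS_v$. This operator has norm $2^{L+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghz}]
Enlarge $L_*$ so that $L'\le\min(L/2,L^{3/4})$ for all $L\ge L_*$.

\emph{Step 1: Scales.} Put $L_1:=\lceil\frac23\log_2N\rceil$ and $L_{j+1}:=L_j'$. Let $r$ be the last index with $L_r\ge L_*$. Then $r=O(\log\log\log N)$, and
\[
\Sigma:=L_1+2\sum_{j=2}^rL_j=L_1+O(L_1^{2/3}).
\]
Define
\[
p_1:=\lfloor2^{-\Sigma-L_*-1}N\rfloor,\qquad d_j:=p_j2^{L_j},\qquad p_{j+1}:=d_j2^{L_{j+1}}\qquad(1\le j\le r).
\]
For large $N$ we have $1\le p_1\le2^{L_1}$. Moreover $d_r=p_12^\Sigma$ lies between $2^{-L_*-2}N$ and $2^{-L_*-1}N$.

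For $j\le r$, let \emph{pool $j$} consist of $p_j$ copies of $\omega_{L_j}$. It occupies at most $p_{j+1}$ qubits. It thus has at most $p_{j+1}$ GHZ factors, each of size at most $2^{L_{j+1}}$. All the pools together occupy at most
\[
2p_{r+1}\le2^{L_*}d_r\le N/2
\]
qubits. We can therefore reserve disjoint qubits for the pools and for $d_r$ data qubits, the first of which is qubit $1$.

\emph{Step 2: Preparing the pools.} The factors of pool $r$ have bounded size, so CNOT gates prepare this pool from zeros in time $O(1)$. Suppose pool $j+1$ is ready. Each factor of pool $j$ is made by single-qubit gates and one fan-out with at most $2^{L_{j+1}}$ targets. Pool $j+1$ supplies a separate catalyst for each of these fan-outs, so they run in parallel. By Lemma \ref{lem:cat}, pool $j$ is prepared in time $O(1)$, and pool $j+1$ is left unchanged. We prepare the pools in the order $r,\dots,1$.

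\emph{Step 3: Copying the bit.} Put $d_0:=1$. For $j=1,\dots,r$ in turn, assume that the data are in the state $\alpha\ket{0^{d_{j-1}}}+\beta\ket{1^{d_{j-1}}}$. We have
\[
d_{j-1}\le p_j\le d_{j-1}2^{L_j},\qquad d_j=p_j2^{L_j}.
\]
Two rounds of parallel fan-outs therefore raise the number of copies first to $p_j$ and then to $d_j$. Each round has at most $p_j$ fan-outs, each with at most $2^{L_j}$ targets, so pool $j$ provides the catalysts. We then return pool $j$ to zeros by inverting its preparation. For $j<r$ this uses pool $j+1$, which is still available.

After stage $r$ there are $d_r\ge2^{-L_*-2}N$ copies, and all other qubits are in $\ket0$. At most $L_*+2$ rounds of CNOT gates complete the state. The total duration is $O(r)$.
\end{proof}

\section{Proof of results in Section \ref{sec:restricted}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:static}]
Fix $\nu$. By \eqref{eq:signal}, it suffices to simulate $V_\nu$ to arbitrary accuracy with a time-independent admissible Hamiltonian, in time $23$.

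\emph{Step 1: Fixed couplings.} With the notation of Lemma \ref{lem:broadcast}(b), put $H_{ZZ}:=\frac13\sum_jH_j$. The terms with even $j$ act on disjoint registers, and so do those with odd $j$. The coupling matrix of $H_{ZZ}$ thus has norm at most $2/3$.

We isolate $H_j$ by the standard spin echo \cite{Leung}. Let $X_{(j)}$ be the product of $X$ over the registers $R_{j-1},R_{j-3},\dots$ and $R_{j+2},R_{j+4},\dots$. It commutes with $H_j$ and anticommutes with every other $H_i$. All the $H_i$ commute with each other, so
\[
X_{(j)}e^{-\ii sH_{ZZ}}X_{(j)}e^{-\ii sH_{ZZ}}=e^{-\ii\tau_jH_j}\qquad\text{for }s=\tfrac32\tau_j .
\]
Hence $V_\nu$ consists of single-qubit gates and evolution under $H_{ZZ}$ for a total time less than $22.8$.

Replace the gates by short strong pulses, during which $H_{ZZ}$ stays on. Then approximate the pulses in $L^1$ by trigonometric polynomials. This approximates $V_\nu$ arbitrarily well by the evolution, for a time $T\le23$, under
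\[
H_{\rm cl}(t):=H_{ZZ}+\sum_{j\in\mathcal J}c_j\cos(f_jt+\varphi_j)\,\sigma_{k_j}^{a_j},
\]
where $\mathcal J$ is finite.

\emph{Step 2: Autonomous drives.} For each $j\in\mathcal J$, add $n$ qubits, each in the state $(e^{-\ii\varphi_j/2}\ket0+e^{\ii\varphi_j/2}\ket1)/\sqrt2$. Give each of them the Hamiltonian $f_jZ/2$, and let $H_{\rm free}$ be the sum of all these terms. Let $\bar X_j$ be the average of $X$ over the $j$th group, and set
\[
H:=H_{ZZ}+H_{\rm free}+\sum_{j\in\mathcal J}c_j\,\sigma_{k_j}^{a_j}\bar X_j .
\]
The new couplings have spectral norm at most $n^{-1/2}\sum_j|c_j|$, so $H$ is admissible for large $n$.

Under $H_{\rm cl}(t)+H_{\rm free}$ the new qubits remain in a product state. In that state $\bar X_j$ has mean $\cos(f_jt+\varphi_j)$ and variance at most $1/n$. By Duhamel's formula, the states evolved under $H$ and under $H_{\rm cl}(t)+H_{\rm free}$ differ at time $T$ by at most $Tn^{-1/2}\sum_j|c_j|$. We take $n$ large, and multiply $H$ by $T/23$ to make the duration exactly $23$.
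\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Let $\nu$ be the largest integer with $g_\nu^5\le N^{1/8}$. Then $M:=M_\nu\le N^{1/8}$ and $\nu=O(\log\log N)$. Since $g_{\nu+1}\le g_\nu^2$, we also have $g_\nu>N^{1/80}$.

Reserve $n$ further qubits in the state $\ket0$, where $n\in(N/4,N/2]$ is a power of two. They will mediate the interactions, following the M\o lmer--S\o rensen scheme \cite{MS} as it is used in \cite{Yin}.

Fix a step $j$ and write $K=K^{(j)}$. Let $F$ consist of $|R_j|$ columns of an $n\times n$ Hadamard matrix, divided by $\sqrt n$ and multiplied by independent random signs. Put $G:=FK$. Then
\[
\|F\|=1,\qquad\|G\|\le1,\qquad F^\top G=K.
\]
Each entry of $\sqrt n\,G$ is a Rademacher sum of variance at most one. By Hoeffding's inequality and a union bound, some choice of signs makes all entries of $G$ at most $C\sqrt{\log N/N}$ in absolute value. Fix such a choice.

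For each mediating qubit $p$, define
\[
\alpha_p:=\sum_{k\in R_j}F_{pk}Z_k,\qquad\beta_p:=\sum_{l\in R_{j+1}}G_{pl}Z_l .
\]
These operators commute, and their norms are at most $M/\sqrt n$. The Hamiltonians $\pm\sum_p\alpha_pX_p$ and $\pm\sum_p\beta_pY_p$ are admissible and obey the required entrywise bound. Running four of them, each for time $s=\sqrt{\tau_j/2}$, gives
\[
\prod_pe^{\ii s\alpha_pX_p}e^{\ii s\beta_pY_p}e^{-\ii s\alpha_pX_p}e^{-\ii s\beta_pY_p}=\exp\Big(-\ii\tau_j\sum_p\alpha_p\beta_pZ_p\Big)+O\big(M^3n^{-1/2}\big)
\]
in operator norm. Here we applied, for each $p$, the estimate
\[
\|e^Ae^Be^{-A}e^{-B}-e^{[A,B]}\|\le C(\|A\|+\|B\|)^3
\]
for anti-Hermitian $A,B$. Since $\sum_p\alpha_p\beta_p=H_j$, the main term implements $e^{-\ii\tau_jH_j}$ with catalyst $\ket{0^n}$.

Summed over all steps, the error is $O(N^{-1/8}\log\log N)$. The duration is at most $1+\sum_j4\sqrt{\tau_j/2}$, where we allow one unit of time for the single-qubit gates. This is bounded by an absolute constant, and \eqref{eq:signal} completes the proof.
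\end{proof}

\section{Proof of main lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:hier}]
Write $\Psi=\Psi(W)$. For an operator $A$ on $\mathcal H$, let $[A,\Psi]:=(A\otimes I)\Psi-\Psi A$, which is the commutator taken in each component.

\emph{Step 1: Single-site identities.} Expanding both sides and using $\sigma^a\sigma^b=\delta_{ab}+\ii\sum_e\epsilon_{abe}\sigma^e$ shows that
\[
\partial_k^b\partial_k^aW=\sigma_k^b\,\partial_k^aW+\sigma_k^a\,\partial_k^bW-\ii\sum_e\epsilon_{abe}\,\partial_k^eW\qquad(a,b\in\{1,2,3\}).
\]
It follows that $[\sigma_k^b,\Psi]=\sE_k^b\Psi$. Here $\sE_k^b$ is the copy at site $k$ of the operator
\[
\sE^b:=\ket0\bra b+\sum_{a=1}^3\Big(\sigma^b\otimes\ket a\bra a+\sigma^a\otimes\ket a\bra b-\ii\sum_{e=1}^3\epsilon_{abe}\ket a\bra e\Big)
\]
on $\mathbb C^2\otimes\mathbb C^4$. Define also
\[
\sC^b:=2\ii\sum_{a,c=1}^3\epsilon_{abc}\,\sigma^c\otimes\ket a\bra0,\qquad\Lambda^b:=2\ii\sum_{a,c=1}^3\epsilon_{abc}\ket a\bra c .
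\]
The operator $\Lambda^b$ is Hermitian and acts on $\mathbb C^4$ only. We have $[\sigma^a,\sigma^b]=2\ii\sum_c\epsilon_{abc}\sigma^c$ and $\bra0\sE^c=\bra c$. Therefore
\begin{equation}\label{eq:local}
\sum_a\ket a\bra0_k\,(\partial_k^a\sigma_k^b)=\sC_k^b,\qquad\sum_a\ket a\bra0_k\,[\partial_k^a\sigma_k^b,\Psi]=\Lambda_k^b\Psi .
\end{equation}

\emph{Step 2: The generator.} Derivatives of $H$ at three distinct sites vanish. The Leibniz rule thus gives
\begin{equation}\label{eq:leibniz}
\Psi([H,W])=[H,\Psi]+\sum_{k,a}\ket a\bra0_k[\partial_k^aH,\Psi]+\sum_{k<l}\sum_{a,a'}\ket a\bra0_k\,\ket{a'}\bra0_l\,[\partial_k^a\partial_l^{a'}H,\Psi].
\end{equation}
By \eqref{eq:local}, a one-body term $\sigma_k^b$ of $H$ contributes $\Lambda_k^b\Psi$ to the two sums.

For a two-body term $\sigma_k^b\sigma_l^d$ we use the identity
\[
[AB,\Psi]=A[B,\Psi]+B[A,\Psi]-[A,[B,\Psi]],
\]
valid for commuting $A$ and $B$. Operators at site $k$ commute with operators and derivatives at site $l$. Hence, by \eqref{eq:local}, differentiating at $k$ alone contributes
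\[
\big(\sC_k^b\sE_l^d+\sigma_l^d\Lambda_k^b-\Lambda_k^b\sE_l^d\big)\Psi.
\]
Differentiating at $l$ alone contributes the symmetric expression. Differentiating at both sites contributes
\[
\big(\sC_k^b\Lambda_l^d+\Lambda_k^b\sC_l^d-\Lambda_k^b\Lambda_l^d\big)\Psi.
\]
Summing these terms and using the symmetry of $J$, we obtain the identity of the lemma with
\begin{align*}
\sK&:=H\otimes I+\sum_{k,b}(h_{kb}+m_k^b)\otimes\Lambda_k^b,\\
\sR&:=\sum_{k\ne l}\sum_{b,d}J_{kb,ld}\Big\{(\sC_k^b-\Lambda_k^b)\,\sE_l^d+\big(\sC_k^b-\tfrac12\Lambda_k^b\big)\Lambda_l^d\Big\}.
\end{align*}
Part (a) is now immediate. For part (b), observe that
\begin{equation}\label{eq:support}
\sC_k^b=\sn_k\sC_k^b,\qquad\sE_k^b=\sE_k^b\sn_k,\qquad\Lambda_k^b=\sn_k\Lambda_k^b\sn_k .
\end{equation}
Moreover, $\sC$ raises $\sn$ by one, $\Lambda$ preserves it, and $\sE$ preserves it or lowers it by one.

\emph{Step 3: The form bound.} Suppose $P_k^b=\sn_kP_k^b$ and $Q_l^d=Q_l^d\sn_l$, with $\|P_k^b\|\le p$ and $\|Q_l^d\|\le q$. Then
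\begin{align*}
\Big|\sum J_{kb,ld}\langle\phi,P_k^bQ_l^d\phi'\rangle\Big|&\le\|J\|\Big(\sum_{k,b}\|(P_k^b)^*\phi\|^2\Big)^{1/2}\Big(\sum_{l,d}\|Q_l^d\phi'\|^2\Big)^{1/2}\\
&\le3pq\,\|\sn^{1/2}\phi\|\,\|\sn^{1/2}\phi'\| .
\end{align*}
Conjugation by $e^{\theta\sn}$ preserves \eqref{eq:support}. It multiplies $\sC^b$ by $e^\theta$, multiplies the term $\ket0\bra b$ of $\sE^b$ by $e^{-\theta}$, and changes nothing else. For $\theta\in[0,1]$, the conjugates of $\sC^b$, $\sE^b$ and $\Lambda^b$ therefore have norms at most
\[
2\sqrt2\,e<8,\qquad3+\sqrt3<5,\qquad2,
\]
respectively. Applying the estimate above to the two terms of $\sR$ gives part (c), with constant $3(10\cdot5+9\cdot2)=204$.
\end{proof}

The remaining proofs use one elementary gate.

\begin{lemma}\label{lem:gate}
Let $A_1,\dots,A_p$ be blocks of $r$ qubits and $B_1,\dots,B_q$ blocks of $w$ qubits, all disjoint. Suppose $p,q\le g$, where $g$ is a power of two. Choose representatives $k_i\in A_i$ and $l_j\in B_j$. Let $\mathcal C$ be the subspace on which the operators $Z_k$ agree within each $A_i$ and the operators $X_l$ agree within each $B_j$. Then there is an admissible evolution of duration
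\[
\tau=\frac\pi4\sqrt{\frac g{rw}}
\]
that acts on $\mathcal C$ as $\sP(\{k_1,\dots,k_p\},\{l_1,\dots,l_q\})$.
\end{lemma}

\begin{proof}
Let $\Xi$ be a $g\times g$ Hadamard matrix. For $k\in A_i$ and $l\in B_j$, put $K_{kl}:=\pi\Xi_{ij}/(rw)$. Then $\|K\|\le\pi\sqrt{g/(rw)}=4\tau$. The Hamiltonian
\begin{equation}\label{eq:gate}
-\tau^{-1}\sum_{k,l}K_{kl}z_kx_l
\end{equation}
has two-body part $-(4\tau)^{-1}\sum_{k,l}K_{kl}Z_kX_l$, so it is admissible. It preserves $\mathcal C$, and there its propagator at time $\tau$ equals $\exp(\ii\pi\sum_{i,j}\Xi_{ij}z_{k_i}x_{l_j})$. The operators $z_{k_i}x_{l_j}$ are commuting projections, so the signs $\Xi_{ij}$ can be dropped.
\end{proof}

In particular, a CNOT gate takes time $\pi/4$.

\begin{proof}[Proof of Lemma \ref{lem:broadcast}]
We use induction on $\nu$. For $\nu=0$, start the outputs in $\ket0$ and apply Lemma \ref{lem:gate} with $r=w=1$ and $g=32$. The duration is $\pi\sqrt2$, and $M_0=64$.

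Suppose $V_\nu$ has been constructed. Put
\[
q:=g_\nu/4^\nu,\qquad w:=qg_\nu,\qquad\text{so that}\qquad g_{\nu+1}=w/4^\nu .
\]
Take $g_{\nu+1}$ new inputs, and $g_{\nu+1}$ new outputs in the state $\ket0$. Attach to each output a block of $w$ qubits in the state $(\ket+^{\otimes w}+\ket-^{\otimes w})/\sqrt2$. This state is the uniform superposition of the strings of even parity, and in it the operators $X$ agree.

Divide each block into $q$ groups of size $g_\nu$. Each group serves as the input of its own copy of $V_\nu$, whose other qubits start in $\chi_\nu$. This specifies the cat product $\chi_{\nu+1}$. Let $y$ be the new input string. The evolution $V_{\nu+1}$ has three stages.

\emph{Stage 1.} Apply Lemma \ref{lem:gate} with the new inputs as control blocks of size $r=1$, and the $g_{\nu+1}$ blocks of size $w$ as target blocks. This takes time
\[
\frac\pi4\sqrt{g_{\nu+1}/w}=\frac\pi4\,2^{-\nu}.
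\]
It flips one qubit in each block if $\parity(y)=1$, and does nothing otherwise. Each block is now a superposition of strings of parity $\parity(y)$. By linearity, it suffices to follow one choice of such a string for every block.

\emph{Stage 2.} Run all copies of $V_\nu$ in parallel. By induction, the $g_\nu$ outputs of each copy now all hold the parity of the corresponding group.

\emph{Stage 3.} For each block, apply Lemma \ref{lem:gate} with the output sets of its $q$ copies as control blocks, so that $r=g_\nu$. The only target is the new output qubit attached to that block, and we take $g=q$. These gates act on disjoint qubits, and they take time
\[
\frac\pi4\sqrt{q/g_\nu}=\frac\pi4\,2^{-\nu}.
\]
Each new output receives the sum of the parities of the groups in its block, which is $\parity(y)$. This proves part (a).

The duration of $V_{\nu+1}$ exceeds that of $V_\nu$ by $\frac\pi22^{-\nu}$. Every $V_\nu$ therefore lasts less than $\pi\sqrt2+\pi<7.6$.

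The number of qubits satisfies $M_{\nu+1}=2g_{\nu+1}+g_{\nu+1}qM_\nu\le2g_{\nu+1}qM_\nu$. Also
\[
\log_2(2g_{\nu+1}q)=3\cdot2^\nu+6\nu+13\le5\cdot2^\nu+20=5\log_2(g_{\nu+1}/g_\nu).
\]
Hence $M_{\nu+1}\le g_{\nu+1}^5$.

For part (b), the registers of $V_0$ are its inputs and its outputs. The registers of $V_{\nu+1}$ are, in order, the new inputs, the unions of the corresponding registers of the copies of $V_\nu$, and the new outputs. Each step is generated by a Hamiltonian \eqref{eq:gate} between consecutive registers. Its one-body terms commute with its two-body terms and can be factored out. Hadamard gates on the target register then turn $Z_kX_l$ into $Z_kZ_l$. The durations $\tau_j$ are $\pi\sqrt2$ and the numbers $\frac\pi42^{-i}$ for $0\le i<\nu$, each taken twice. Both bounds on the durations follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cat}]
\emph{Step 1: Fan-out with a polynomial catalyst.} Let $g\ge32$, and take the least $\nu$ with $g_\nu\ge g$. Then $g_\nu\le g^2$, and so $M_\nu\le g^{10}$.

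To fan a control qubit out to $g$ targets, use it as one input of $V_\nu$, with the other inputs in $\ket0$ and the remaining qubits in $\chi_\nu$. Run $V_\nu$, apply CNOT gates from $g$ of its outputs to the targets, and run $V_\nu^{-1}$. If the control is in a basis state, the outputs of $V_\nu$ have definite values. The CNOT gates then act on the targets only, and $V_\nu^{-1}$ restores all the other qubits exactly. By linearity, this implements the fan-out with a cat product on at most $g^{10}$ qubits as catalyst. The duration is less than $2\cdot7.6+\pi/4<16$.

\emph{Step 2: A fast tree.} Let $\ell$ be the least power of two with $\ell\ge1+\sqrt L$. Put
\[
r_j:=\ell^{2(\ell-j)}\quad(0\le j\le\ell),\qquad g:=r_0 .
\]
We build generations $0,\dots,\ell$ of blocks of fresh qubits, all starting in $\ket0$. A block of generation $j$ will hold one bit repeated $r_j$ times.

For generation $0$, copy each bit of $A$ into its own block by Step 1, in parallel. For $j\ge1$, divide the blocks of generation $j-1$ into as few groups as possible, each with at most $r_j$ blocks. For each group, write the parity of its bits onto all $r_j$ qubits of a new block. By Lemma \ref{lem:gate}, with control blocks of size $r_{j-1}$ and $r_j$ target blocks of size one, this takes time
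\[
\frac\pi4\sqrt{r_j/r_{j-1}}=\frac{\pi}{4\ell}.
\]
Generations $1,\dots,\ell$ together thus take time $\pi/4$. Since
\[
\prod_{j=1}^\ell r_j=\ell^{\ell(\ell-1)}\ge2^L,
\]
generation $\ell$ is a single qubit, and it holds the parity of $A$.

Apply a CNOT from this qubit to $l$, and then invert all the earlier operations. This implements $\sP(A,\{l\})$ in time less than $2(16+\pi/4)+\pi/4<35$.

\emph{Step 3: Counting.} Reserve $2^L$ catalysts for Step 1, and $2^L$ blocks of $g$ zeros for each generation. This defines a cat product $\omega_L$ that serves for every $A$ with $|A|\le2^L$. It has at most
\[
2^L\big(g^{10}+(\ell+1)g\big)\le2^Lg^{11}
\]
qubits, and its factors have size at most $g^{10}$. For large $L$ we have $g\ge32$ and
\[
\log_2g^{11}=22\,\ell\log_2\ell=O(\sqrt L\log L)\le L' .
\]

Finally, we use the standard duality between parity and fan-out \cite{Moore}. Conjugating the evolution by Hadamard gates on $A\cup\{l\}$ exchanges $z$ and $x$ on those qubits. It therefore turns $\sP(A,\{l\})$ into $\sP(\{l\},A)$, with the same catalyst and the same duration.
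\end{proof}

\end{document}
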